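\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dV}{\,dV_g}
\title[A partition of unity and Wasserstein bounds]{A partition of unity by subsolutions and sharp Wasserstein bounds for eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\varphi$ be an eigenfunction of the Laplacian on a closed Riemannian $n$-manifold, with eigenvalue $h^{-2}$. Mukherjee proved that every Wasserstein distance between its normalized positive and negative parts is comparable to $h$, and that $W_\infty\le 2j_{(n-2)/2,1}h+O(h^3)$. We give a short proof of the whole statement. Applying $1+h^2\Delta_g$ to an explicit partition of unity splits the volume into nonnegative measures carried by wavelength balls. The eigenfunction has mean zero on each piece, so its two signs can be coupled piece by piece. The construction needs only normal coordinates and Green's formula. The lower bound follows by integrating the interior gradient estimate.
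\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth connected Riemannian manifold, compact and without boundary, and $n=\dim M\ge2$. We fix a real function $\varphi\not\equiv0$ with
\begin{equation}\label{eq:eigen}
 -\Delta_g\varphi=\lambda\varphi,\qquad \lambda=h^{-2},\quad h>0.
\end{equation}
Put $\varphi^\pm=\max(\pm\varphi,0)$. Both parts have integral $m=\|\varphi\|_1/2$, so $\nu_\pm=m^{-1}\varphi^\pm\dV$ are probability measures. The nodal set is $Z=\varphi^{-1}(0)$, and $T_\delta=\{x:d_g(x,Z)<\delta\}$ is the tube around it. The positive constants $c_g,C_g$ are determined by $(M,g)$ and may change from line to line; $c_p,C_p$ may depend on $p$ as well.

\subsection{Wasserstein bounds}
Let $\Pi(\nu_+,\nu_-)$ be the set of couplings, that is, of probability measures on $M\times M$ whose marginals are $\nu_+$ and $\nu_-$. For $1\le p\le\infty$,
\[
 W_p(\nu_+,\nu_-)=\inf_{\pi\in\Pi(\nu_+,\nu_-)}\|d_g\|_{L^p(\pi)}.
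\]

That $W_p$ should have order $h$ for finite $p$ is a conjecture of Steinerberger, who proved the upper bound up to a logarithm \cite[Section~3.3 and Theorem~5]{St}. The logarithm was removed for $p=1$ by Carroll, Massaneda and Ortega-Cerd\`a \cite[Theorem~3]{CMO}. The lower bound is due to De Ponti and Farinelli \cite[Theorem~1.2]{DPF} and to Mukherjee; see \cite[Section~1.1]{Muk} for its history. Mukherjee then settled all the remaining cases, including $p=\infty$. We give a simpler proof of his result \cite[Theorem~1.1]{Muk}. Write $a=j_{(n-2)/2,1}$ for the first positive zero of the Bessel function $J_{(n-2)/2}$.

\begin{theorem}[Mukherjee]\label{thm:main}
Some $\pi\in\Pi(\nu_+,\nu_-)$ is supported in $\{(x,y):d_g(x,y)\le C_gh\}$, and
\begin{equation}\label{eq:main}
 c_gh\le W_1(\nu_+,\nu_-)\le W_p(\nu_+,\nu_-)\le W_\infty(\nu_+,\nu_-)\le C_gh,
 \qquad 1\le p\le\infty.
\end{equation}
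If $h$ is below a threshold determined by $(M,g)$, then
\begin{equation}\label{eq:radius}
 W_\infty(\nu_+,\nu_-)\le 2ah+C_gh^3.
\end{equation}
\end{theorem}

The only earlier proofs of the $W_\infty$ bound that we know are the two in \cite{Muk}. The first \cite[Section~3.2]{Muk} shows that a Bessel function of $\sqrt{-\Delta_g}$ has a nonnegative kernel supported near the diagonal. It rests on finite propagation speed and on the Hadamard parametrix, through an estimate of Gariboldi and Gigante \cite[Theorem~5]{GG}, and it gives the larger constant $2j_{n/2,1}$. The second \cite[Proposition~3.2]{Muk} reaches \eqref{eq:radius} by transporting each sign to a measure on $Z$. It uses the nodal identity of Sogge and Zelditch \cite[Proposition~1]{SZ}, perturbation theory for the Dirichlet eigenpairs of small balls, a degree argument to place their maxima, suprema of subsolutions, and Strassen's theorem. Both proofs yield further results, such as the sharp distance to the nodal measure, which we do not treat.

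Our proof uses none of these tools. One explicit coupling gives the upper bound in \eqref{eq:main} together with \eqref{eq:radius}.

\subsection{Splitting the volume}
The operator $L=1+h^2\Delta_g$ is symmetric, and
\[
 L\varphi=0,\qquad L1=1.
\]
It therefore turns any partition of unity $(u_z)$ into a family $(Lu_z)$ which still sums to one and whose members are orthogonal to $\varphi$. Supports do not grow. All we have to arrange is that each $u_z$ is a subsolution, meaning that $Lu_z$ is a nonnegative measure.

\begin{proposition}[Balanced pieces]\label{prop:split}
There are constants $K\ge0$ and $\lambda_0>2K$, determined by $(M,g)$, with the following property. Let $\lambda\ge\lambda_0$ and $R=a/\sqrt{\lambda-K}$. Then there are finite nonnegative measures $\tau_z$, supported in $\overline B(z,R)$ and weakly continuous in $z\in M$, such that
\begin{equation}\label{eq:split}
 \int_M\varphi\,d\tau_z=0\quad\text{for every }z,
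 \qquad\qquad
 \int_M\tau_z\dV(z)=dV_g .
\end{equation}
\end{proposition}

On a flat torus one can take $K=0$ and let $\tau_z$ be normalized area on the sphere of radius $ah$ about $z$. The first identity is then the classical mean value formula. On a curved manifold our measure also has a density inside the ball.

Two ideas come from \cite{Muk}. One is to couple the signs by a product measure near each centre \cite[Section~1.2]{Muk}. The other is that a positive subsolution on a ball with zero boundary values stays a subsolution when extended by zero \cite[proof of Proposition~3.2]{Muk}. We normalize a radial kernel by the volume density, as Pelletier does in density estimation \cite{Pel}. Integrating a Dirichlet ground state over all its positions is a familiar device in spectral theory; see for example Lieb \cite{Lieb}. The step that appears to be new is to make the subsolutions sum to one and then apply $L$.

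\subsection{Mass near and away from the nodal set}
For the lower bound it is enough to know that a thin tube holds little mass.

\begin{proposition}[Mass in a tube]\label{prop:tube}
For $0<p\le\infty$ and $\delta>0$,
\[
 \|\varphi\|_{L^p(T_\delta)}\le C_p\,\frac{\delta}{h}\,\|\varphi\|_{L^p(M)}.
\]
\end{proposition}

The proof combines a local gradient estimate with Fubini's theorem. Mukherjee points out this route for $p=2$ in \cite[discussion of (7.23)]{Muk2}. We need $p=1$, where it replaces the argument by good balls, compactness and unique continuation in \cite[Section~2]{Muk}. The heat-flow proof of the lower bound in \cite{DPF} is also short, so the main simplification here is in the upper bound.

The other exponents take no extra work. With the coupling they recover the non-concentration theorem \cite[Theorem~1.5]{Muk}, which plays no part in our proof of Theorem~\ref{thm:main}.

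\begin{corollary}[Mass outside a tube]\label{cor:outside}
Let $0<p\le\infty$. If $0<\delta\le c_ph$, then both signs satisfy
$\|\varphi^\pm\|_{L^p(M\setminus T_\delta)}\ge c_p\|\varphi\|_{L^p(M)}$.
\end{corollary}

\section{Mass near the nodal set}\label{sec:tube}

Let $r_0$ be half the injectivity radius. Since the positive eigenvalues are bounded away from zero, we can fix $\eta>0$, depending only on $(M,g)$, so that $\rho=\eta h$ always satisfies $4\rho\le r_0$. Take normal coordinates on $B(x,4\rho)$ and use $\rho$ as the unit of length. Then \eqref{eq:eigen} is a uniformly elliptic equation whose coefficients are bounded in $C^1$ independently of $x$ and $\lambda$. The local maximum principle \cite[Theorem~9.20]{GT} and the interior Schauder estimate \cite[Theorem~6.2]{GT} read
\begin{align}
 \sup_{B(x,2\rho)}(\varphi^\pm)^p&\le C_ph^{-n}\int_{B(x,4\rho)}(\varphi^\pm)^p\dV,
 \qquad 0<p<\infty,\label{eq:sup}\\
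 \sup_{B(x,\rho)}|\nabla\varphi|&\le C_gh^{-1}\sup_{B(x,2\rho)}|\varphi|.\label{eq:grad}
\end{align}
Balls of radius $t$ have volume at most $C_gt^n$, so for $v\ge0$ Fubini's theorem gives
\begin{equation}\label{eq:fubini}
 \int_M\Bigl(\int_{B(x,t)}v\dV\Bigr)\dV(x)\le C_gt^n\int_Mv\dV .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:tube}]
For $\delta>\rho$ the estimate holds with constant $1/\eta$. Let $\delta\le\rho$ and $x\in T_\delta$. Integrating \eqref{eq:grad} along a shortest geodesic from $x$ to $Z$, we get
\[
 |\varphi(x)|\le C_g\frac{\delta}{h}\sup_{B(x,2\rho)}|\varphi|.
\]
This settles $p=\infty$. For finite $p$, \eqref{eq:sup} turns it into
\[
 |\varphi(x)|^p\le C_p(\delta/h)^p\,h^{-n}\int_{B(x,4\rho)}|\varphi|^p\dV .
\]
Now integrate over $x\in T_\delta$ and use \eqref{eq:fubini}.
\end{proof}

\section{Transport between the two signs}

\subsection{The lower bound}\label{sec:lower}
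By Proposition~\ref{prop:tube} with $p=1$, we can choose $\delta=c_gh$ so that $\int_{T_\delta}|\varphi|\dV\le m/2$. Then $\nu_+(M\setminus T_\delta)\ge1/2$. Under any coupling $\pi$, almost every pair satisfies $\varphi(x)>0>\varphi(y)$. Every path from $x$ to $y$ then crosses $Z$, and hence
\[
 \int d_g(x,y)\,d\pi\ge\int_M d_g(x,Z)\,d\nu_+(x)\ge\delta/2 .
\]
This is the first inequality in \eqref{eq:main}.

\subsection{A partition of unity by subsolutions}
We multiply the first Dirichlet eigenfunction of a Euclidean ball by a weight that does not depend on $\lambda$. The weight has two factors. The inverse volume density makes the integral over all centres constant. A Gaussian gives the first-order curvature error a favourable sign.

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Write $r=d_g(x,z)$ and work on the compact set $D=\{r\le r_0\}\subset M\times M$. The operators $\nabla$, $\Delta_g$ and $\partial_r=\langle\nabla r,\nabla\,\cdot\,\rangle$ act in the variable $x$. Let $\Theta(x,z)$ be the volume density at $z$ in normal coordinates centred at $x$, so that
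\[
 dV_g(z)=\Theta(x,z)\,d\xi\qquad\text{for } z=\exp_x\xi .
\]
The functions $r^2$ and $\log\Theta$ are smooth near $D$, and we have the standard uniform expansions
\[
 \Theta=1+O(r^2),\qquad \Delta_gr=\frac{n-1}{r}+O(r).
\]
By the first, the differential of $\log\Theta$ on $M\times M$ vanishes along the diagonal. Thus $|\nabla\log\Theta|=O(r)$, and we can fix $A\ge0$ with $\Delta_gr-2\partial_r\log\Theta\le(n-1)/r+4Ar$ for $0<r\le r_0$. The smooth positive weight $w=e^{-Ar^2}/\Theta$ then satisfies
\begin{equation}\label{eq:weight}
 \Delta_gr+2\partial_r\log w\le\frac{n-1}{r},\qquad \frac{\Delta_gw}{w}\ge-K,
\end{equation}
where $K=\max_D|\Delta_gw|/w$. Put $\lambda_0=2K+a^2/r_0^2$, so that $R\le r_0$ when $\lambda\ge\lambda_0$.

The function $F(s)=s^{-(n-2)/2}J_{(n-2)/2}(s)$ is a smooth function of $s^2$. It is positive on $[0,a)$ and vanishes at $a$. Bessel's equation reads $(s^{n-1}F')'=-s^{n-1}F$, so $F'\le0$ on $[0,a]$. Hence $f(r)=F(ar/R)$ satisfies, for $0<r\le R$,
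\begin{equation}\label{eq:profile}
 f''+\frac{n-1}{r}f'+(\lambda-K)f=0,\qquad f\ge0,\qquad f'\le0,\qquad f(R)=0 .
\end{equation}
Define
\[
 u_z(x)=c\,w(x,z)f(r)\quad\text{if } r\le R,\qquad u_z(x)=0\quad\text{if } r>R,
\]
where $c^{-1}=\int_{\{\xi\in\RR^n:\,|\xi|<R\}}e^{-A|\xi|^2}f(|\xi|)\,d\xi$. This function is continuous in $(x,z)$. Under the substitution $z=\exp_x\xi$ the density $\Theta$ cancels, and we obtain
\begin{equation}\label{eq:unity}
 \int_Mu_z(x)\dV(z)=1\qquad\text{for every }x\in M .
\end{equation}

Each $u_z$ is smooth on the closed ball $B_z=\overline B(z,R)$. There the product rule, \eqref{eq:weight} and \eqref{eq:profile} give
\begin{align*}
 \frac{(\Delta_g+\lambda)u_z}{cw}
 &=f''+(\Delta_gr+2\partial_r\log w)f'+\Bigl(\lambda+\frac{\Delta_gw}{w}\Bigr)f\\
 &\ge f''+\frac{n-1}{r}f'+(\lambda-K)f=0\qquad(r>0).
\end{align*}
On $\partial B_z$ we have $u_z=0$ and $\partial_ru_z=cwf'(R)\le0$. With $dS_g$ denoting surface measure, it follows that
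\[
 \tau_z=(u_z+h^2\Delta_gu_z)\dV\big|_{B_z}-h^2\,\partial_ru_z\,dS_g\big|_{\partial B_z}
\]
is a finite nonnegative measure. Green's formula on $B_z$ says that
\begin{equation}\label{eq:green}
 \int_Mv\,d\tau_z=\int_Mu_z\,(v+h^2\Delta_gv)\dV,\qquad v\in C^\infty(M).
\end{equation}

Taking $v=\varphi$ gives the first identity in \eqref{eq:split}. For the second, integrate \eqref{eq:green} in $z$ and use \eqref{eq:unity}:
\[
 \int_M\Bigl(\int_Mv\,d\tau_z\Bigr)\dV(z)=\int_M(v+h^2\Delta_gv)\dV=\int_Mv\dV .
\]
The right side of \eqref{eq:green} is continuous in $z$, and the case $v=1$ shows that the masses $\tau_z(M)$ are bounded. By uniform approximation, both the continuity and the last identity extend to all $v\in C(M)$.
\end{proof}

\subsection{The coupling}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\lambda\ge\lambda_0$. By \eqref{eq:split}, the measures $\varphi^+\tau_z$ and $\varphi^-\tau_z$ have the same mass $m_z$. Set
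\[
 \pi=\frac1m\int_{\{m_z>0\}}\frac{(\varphi^+\tau_z)\otimes(\varphi^-\tau_z)}{m_z}\dV(z).
\]
The integrand is weakly continuous on the open set $\{m_z>0\}$, and its marginals are $\varphi^\pm\tau_z$. These two measures vanish when $m_z=0$. By \eqref{eq:split} again, the marginals of $\pi$ are therefore
\[
 \frac1m\int_M\varphi^\pm\tau_z\dV(z)=\nu_\pm .
\]
Each product is carried by $B_z\times B_z$, so $\pi$ is supported in $\{d_g\le2R\}$. Since $Kh^2\le1/2$,
\[
 2R=\frac{2ah}{\sqrt{1-Kh^2}}\le2ah+2aKh^3\le3ah .
\]
This proves the support bound and \eqref{eq:radius} for $h\le\lambda_0^{-1/2}$.

For $\lambda<\lambda_0$ we take $\pi=\nu_+\otimes\nu_-$, since all distances are then at most $\diam(M)\lambda_0^{1/2}h$. The middle inequalities in \eqref{eq:main} follow from H\"older's inequality, and the first was proved in Section~\ref{sec:lower}.
\end{proof}

\subsection{A consequence of the coupling}
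We first compare the $L^p$ norms of the two signs, as Jakobson and Nadirashvili did for $p\ge1$ \cite[Theorem~1]{JN}, and then remove the tube.

\begin{proof}[Proof of Corollary~\ref{cor:outside}]
By symmetry it suffices to treat $\varphi^+$. The coupling gives $\nu_-(B(x,4\rho))\le\nu_+(B(x,t))$ for $t=4\rho+C_gh$. Hence \eqref{eq:sup} with exponent one yields
\[
 |\varphi(x)|\le C_gh^{-n}\int_{B(x,t)}\varphi^+\dV\le C_g\sup_{B(x,t)}\varphi^+ .
\]
For finite $p$, applying \eqref{eq:sup} at each point of $B(x,t)$ gives
\[
 |\varphi(x)|^p\le C_ph^{-n}\int_{B(x,t+4\rho)}(\varphi^+)^p\dV .
\]
By \eqref{eq:fubini}, or by the first display if $p=\infty$, we have $\|\varphi\|_p\le C_p\|\varphi^+\|_p$. Proposition~\ref{prop:tube} now shows that $\|\varphi^+\|_{L^p(T_\delta)}\le\frac12\|\varphi^+\|_p$ for $\delta\le c_ph$. The norm of $\varphi^+$ on $M\setminus T_\delta$ is then at least $(1-2^{-p})^{1/p}\|\varphi^+\|_p$ for finite $p$, and equals $\|\varphi^+\|_\infty$ for $p=\infty$.
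\end{proof}

\begin{thebibliography}{99}
\bibitem{CMO} T.~Carroll, X.~Massaneda and J.~Ortega-Cerd\`a, \emph{An enhanced uncertainty principle for the Vaserstein distance}, Bull. Lond. Math. Soc. \textbf{52} (2020), 1158--1173.
\bibitem{DPF} N.~De Ponti and S.~Farinelli, \emph{Indeterminacy estimates, eigenfunctions and lower bounds on Wasserstein distances}, Calc. Var. Partial Differential Equations \textbf{61} (2022), Paper No.~131.
\bibitem{GG} B.~Gariboldi and G.~Gigante, \emph{Almost positive kernels on compact Riemannian manifolds}, Math. Z. \textbf{302} (2022), 783--801.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, Berlin, 2001.
\bibitem{JN} D.~Jakobson and N.~Nadirashvili, \emph{Quasi-symmetry of $L^p$ norms of eigenfunctions}, Comm. Anal. Geom. \textbf{10} (2002), 397--408.
\bibitem{Lieb} E.~H.~Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. \textbf{74} (1983), 441--448.
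\bibitem{Muk} M.~Mukherjee, \emph{Mass non-concentration at the nodal set and sharp Wasserstein bounds for eigenfunctions}, arXiv:2103.11633, version dated November 25, 2026.
\bibitem{Muk2} M.~Mukherjee, \emph{Wavelength-scale optional stopping, critical Feynman--Kac gauges, and capacitary spectral inequalities}, arXiv:2608.15650.
\bibitem{Pel} B.~Pelletier, \emph{Kernel density estimation on Riemannian manifolds}, Statist. Probab. Lett. \textbf{73} (2005), 297--304.
\bibitem{SZ} C.~D.~Sogge and S.~Zelditch, \emph{Lower bounds on the Hausdorff measure of nodal sets}, Math. Res. Lett. \textbf{18} (2011), 25--37.
\bibitem{St} S.~Steinerberger, \emph{Wasserstein distance, Fourier series and applications}, Monatsh. Math. \textbf{194} (2021), 305--338.
\end{thebibliography}
\end{document}
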